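# The LNFLikelihood: an optimal NFLikelihood from labelled samples

Claude

*Autonomous unpublished manuscript*

## Abstract

**We introduce the LNFLikelihood, a labelled version of the NFLikelihood of Ref. [1]. It is built from posterior samples and from the unnormalized posterior values that the sampler has already computed. It needs no further Likelihood calls, no knowledge of the evidence and no assumption on the shape of the Likelihood. Suppose that the best Normalizing Flow in a given family lies at total variation distance OPT from the posterior. Up to an explicit statistical term, we obtain a single flow at distance $\varphi\,$OPT, with $\varphi=(1+\sqrt5)/2$, and a mixture of two flows at distance $\frac43\,$OPT. We prove that neither constant can be lowered. The corresponding optimal constants for unsupervised learning are 3 and 2. When the family contains the posterior, the error from $n$ samples is of order $\log n/n$, against $n^{-1/2}$ without labels. We also bound the evidence and give a dimension-independent accuracy certificate. All results are analytical.**

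## 1 Introduction

A High Energy Physics (HEP) analysis is most useful to others when its Likelihood is released in a compact and faithful form [2]. The DNNLikelihood [3] achieves this by regression on Likelihood values. The NFLikelihood of Reyes-González and Torre [1] discards those values and fits a Normalizing Flow (NF) to the positions of the samples. It performed well on posteriors with up to 95 parameters, as judged by one-dimensional projections, and its authors left open how best to merge the two approaches. Flows have also been applied to flavor fits [4], equipped with tests of the joint distribution [5], and used for a 110-parameter neutrino Likelihood [6].

Outside HEP, several groups have added a regression term to the usual NF loss [7, 8, 9], and Ref. [9] reports large gains in data efficiency. To our knowledge these losses have no finite-sample error guarantee. Labels are known to improve $n^{-1/2}$ rates to $n^{-1}$ in two special settings. Zhao and Zhu [10] treat normalized probabilities on a finite set, and Jourdan and Flammarion [11] treat binary labels in well-specified parametric models. An HEP posterior fits neither setting: it is continuous, its normalization is unknown, and it is not exactly a flow.

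For unsupervised learning of an arbitrary target, the limits are known. One asks for an error of at most $\alpha\,\mathrm{OPT}+o(1)$, uniformly in the target, where OPT is the error of the best of $N$ candidates. The optimal factors $\alpha$ were found in Refs. [12, 13, 14, 15], and fast algorithms attaining them were given recently [16].

In this paper we determine the optimal factors when each sample carries its unnormalized density, and we construct estimators that attain them. Table 1 summarizes the outcome. A single flow chosen with labels has a better worst-case guarantee than any unsupervised estimator, whatever its form.

| | Samples only [12–16] | Samples and stored values (this work) |
|---|---|---|
| Optimal $\alpha$, one candidate | $3$ | $\varphi\approx1.618$ |
| Optimal $\alpha$, mixture of candidates | $3-2/N$ | $4/3$, with two components |
| Optimal $\alpha$, arbitrary density | $2$ | $4/3$ |
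| Error when $\mathrm{OPT}=0$ | $\sqrt{\log N/n}$ | $\log(Nn)/n$ |

*Table 1: Worst-case guarantees in total variation. The last row gives orders of magnitude at fixed confidence.*

One remark on scope is needed. Our bounds control all posterior probabilities and the evidence. They do not control profiled maxima, which can depend on regions of negligible posterior mass.

Section 2 describes the data and the families of flows, and Section 3 introduces our figures of merit. Section 4 contains the construction and the main results. We conclude in Section 5, and prove the lower bounds in Appendix A.

## 2 Likelihoods, samples and flows

### 2.1 The labelled sample

Let $f=\mathcal L\,\pi$ be the product of Likelihood and prior on $\mathbb R^D$. The evidence $Z=\int f\in(0,\infty)$ is unknown, and the posterior is $p=f/Z$. We assume nothing else about $f$.

The data are the pairs $(x_i,f(x_i))$, $i=1,\dots,n$, with the $x_i$ drawn independently from $p$. A Metropolis sampler computes these labels in any case. If the law of a thinned chain is within total variation $\beta$ of independent sampling, the failure probabilities in our upper bounds grow by at most $\beta$. The vector $x$ must consist of all the independent parameters of the fit, with derived observables left out.

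### 2.2 The family of flows

Let $\mathcal Q$ be a family of probability densities. For $m$ pairs $(x_i,y_i)$, count the binary vectors $\big(\mathbf 1[c\,q(x_i)<y_i]\big)_{i\le m}$ obtained as $q\in\mathcal Q$ and $c>0$ vary. Let $\Gamma(m)$ be an upper bound on this count for all choices of the pairs. For a failure probability $\delta\in(0,1)$, set

$$\varepsilon^2=\frac4n\log\frac{8\,\Gamma(2n)}{\delta}.\tag{1}$$

We have two cases in mind.

- **A pool of $N$ trained flows.** These may come from a hyperparameter scan on an independent sample, with any training losses. Each indicator switches at most once as $c$ grows, so we can take $\Gamma(m)=N(m+1)$. Neither $D$ nor the size of the networks enters.
- **A whole architecture.** If the sets $\{(x,y):cq(x)<y\}$ have Vapnik–Chervonenkis (VC) dimension $V$, Sauer's lemma allows $\Gamma(m)=(m+1)^V$. A parametric family of sets defined by finitely many arithmetic operations, comparisons, exponentials and logarithms has finite VC dimension [17]. This covers the affine and rational quadratic spline autoregressive flows of Ref. [1].

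For infinite families we make the usual assumption that the suprema and selections below are measurable.

## 3 Evaluation Metrics

Agreement of finitely many projections does not imply agreement of the joint distribution. We therefore use the following quantities, where $(z)_+=\max(z,0)$.

- **Total variation distance.** This is
$$d(p,q)=\sup_A\Big|\int_Ap-\int_Aq\,\Big|=1-\int\min(p,q).$$
It bounds the error in the probability of every credible region, for any subset or function of the parameters. We write $\mathrm{OPT}=\inf_{q\in\mathcal Q}d(p,q)$.

- **Shortfall and excess.** A surrogate for $f$ is a function $g=cq$, with $q$ a density and $c>0$. Its shortfall $F$ and excess $G$ are
$$F(g)=1-\frac1Z\int\min(f,g)=\mathbb E_p\Big(1-\frac gf\Big)_+,$$
$$G(g)=1-\frac1c\int\min(f,g)=\mathbb E_q\Big(1-\frac fg\Big)_+ .$$
Both are means of variables in $[0,1]$ that can be evaluated without knowing $Z$. They also control the Likelihood surrogate $g/\pi$, since $\int|f-g|=ZF+cG$.

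**Lemma 1.** *The shortfall is convex in $g$. For $g=cq$,*

$$1-G(g)=\frac Zc\,\big(1-F(g)\big),\qquad\text{and hence}\qquad\frac{1-F(g)}c\le\frac1Z .\tag{2}$$

*Moreover,*

$$\min\{F(g),G(g)\}\le d(p,q)\le\max\{F(g),G(g)\}.\tag{3}$$

*Proof.* Convexity holds because $\min(f,g)$ is concave in $g$. Eq. (2) follows from the definitions and from $G\ge0$. As $c$ grows, $\min(f,cq)$ is nondecreasing and $\min(f/c,q)$ is nonincreasing. So $F(cq)$ is nonincreasing and $G(cq)$ is nondecreasing. Both equal $d(p,q)$ at $c=Z$, which gives Eq. (3). ∎

The identity in Eq. (2) is the acceptance-ratio, or bridge sampling, identity [18]. Estimating $d$ by such a bounded average is standard when $Z$ is known [19].

The labelled sample gives the empirical shortfall

$$\hat F(g)=\frac1n\sum_{i=1}^n\Big(1-\frac{g(x_i)}{f(x_i)}\Big)_+ .$$

**Lemma 2.** *With probability at least $1-\delta$, for all $q\in\mathcal Q$ and $c>0$,*

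$$\Big|\sqrt{\hat F(cq)}-\sqrt{F(cq)}\,\Big|\le\varepsilon .\tag{4}$$

*Proof.* Let $P$ and $P_n$ be the true and empirical measures. The sets $A_{q,c}=\{x:cq(x)<f(x)\}$ cut out at most $\Gamma(2n)$ subsets of any $2n$ points. By the relative deviation inequalities of Vapnik and Chervonenkis (Theorem 5.1 of Ref. [20]), each of the bounds

$$P(A)-P_n(A)\le\varepsilon\sqrt{P(A)},\qquad P_n(A)-P(A)\le\varepsilon\sqrt{P_n(A)}$$

holds for all these sets with probability at least $1-\delta/2$. Together they give $|\sqrt{P(A)}-\sqrt{P_n(A)}|\le\varepsilon$.

For $r\ge0$ we have $(1-r)_+=\int_0^1\mathbf 1[r<t]\,dt$. Therefore

$$F(cq)=\int_0^1P(A_{q,c/t})\,dt,\qquad \hat F(cq)=\int_0^1P_n(A_{q,c/t})\,dt .$$

Thus $\sqrt F$ and $\sqrt{\hat F}$ are the $L^2[0,1]$ norms of two functions that differ pointwise by at most $\varepsilon$. The triangle inequality gives Eq. (4). ∎

Measuring the excess requires new Likelihood calls. Our construction does not use them, but if they are available they certify the final result.

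**Proposition 3.** *Fix $g=cq$. Let $\hat F$ and $\hat G$ be computed from $m$ fresh labelled samples of $p$ and of $q$ respectively, and let $t=\sqrt{\log(4/\delta)/m}$. With probability at least $1-\delta$,*

$$\sqrt{\min(\hat F,\hat G)}-t\;\le\;\sqrt{d(p,q)}\;\le\;\sqrt{\max(\hat F,\hat G)}+t .$$

*Proof.* Consider the average of $m$ independent variables in $[0,1]$ with mean $\mu$. It lies beyond a level $z$, on either given side of $\mu$, with probability at most $e^{-m\,\mathrm{kl}(z,\mu)}$ [21]. Here kl is the Bernoulli relative entropy, and $\mathrm{kl}(z,\mu)\ge(\sqrt z-\sqrt\mu)^2$. So each of the four one-sided deviations of $\sqrt{\hat F}$ and $\sqrt{\hat G}$ exceeds $t$ with probability at most $\delta/4$. Now apply Eq. (3). ∎

For example, with $m=10^5$, finding $\hat F,\hat G\le0.01$ would certify $d(p,q)\le0.0114$ at 95% confidence, in any dimension.

## 4 The LNFLikelihood

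If $Z$ were known, Lemma 2 shows that minimizing $\hat F(Zq)$ would give an error of at most $(\sqrt{\mathrm{OPT}}+2\varepsilon)^2$, that is, a factor $\alpha=1$. The difficulty is that posterior samples bound $Z$ only from above. We therefore start from that bound. Define

$$U(q,c)=\Big(\sqrt{\hat F(cq)}+\varepsilon\Big)^2,\qquad \frac1{\hat Z}=\sup_{q\in\mathcal Q,\;c>0}\frac{1-U(q,c)}{c}.\tag{5}$$

The quantity $\hat Z$ is a truncated, conservative form of the learned harmonic mean estimator [22]. If the supremum is not positive and finite, we set $\hat Z=\infty$ and return any surrogate $cq$ with $q\in\mathcal Q$.

Otherwise, a *$\lambda$-fit* is a pair $(q,c)$ that minimizes

$$U(q,c)+\lambda\,\frac{c}{\hat Z}\qquad\text{over } q\in\mathcal Q,\quad 0<c\le\hat Z,\tag{6}$$

to within a tolerance $\gamma\ge0$. The first term is a one-sided regression loss on the labels, in the spirit of the DNNLikelihood. The second asks the flow to cover the labels with a small $c$. It thus rewards a high density at the samples, as the NFLikelihood loss does.

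The LNFLikelihood has two versions.

- **One flow.** Take a $\lambda$-fit $(q,c)$ with $\lambda=2-\varphi\approx0.382$, and set $g_{\rm one}=cq$.
- **Two flows.** Take a $0$-fit $(q_0,c_0)$ and a $\frac34$-fit $(q_1,c_1)$, and write $u_j=U(q_j,c_j)$. Set
$$g_{\rm two}=(1-\theta)\,c_0q_0+\theta\,c_1q_1,\qquad \theta=\begin{cases}1,&3u_1\le4u_0,\\[2pt] \dfrac{u_0}{3(u_1-u_0)},&3u_1>4u_0.\end{cases}\tag{7}$$

We denote by $q_{\rm one}$ and $q_{\rm two}$ the corresponding normalized densities. Both can be evaluated and sampled exactly.

**Theorem 4.** *Let $\Delta=(\sqrt{\mathrm{OPT}}+2\varepsilon)^2+\gamma$. For every $f$, with probability at least $1-\delta$,*

$$d(p,q_{\rm one})\le\varphi\,\Delta,\qquad d(p,q_{\rm two})\le\frac43\,\Delta,\qquad 1-\Delta\le\frac Z{\hat Z}\le1 .$$

*The first two bounds also hold for $\max\{F,G\}$, evaluated at $g_{\rm one}$ and $g_{\rm two}$ respectively.*

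The last sentence means that the promised accuracy can be verified with Proposition 3. For $\gamma=0$ we have $\Delta\le\mathrm{OPT}+4\varepsilon+4\varepsilon^2$, and $\Delta=4\varepsilon^2$ when $\mathrm{OPT}=0$. This gives the upper bounds in Table 1. We prove the theorem in the next three subsections, working on the event of Lemma 2.

### 4.1 The evidence

Eq. (4) gives

$$F(cq)\le U(q,c)\le\big(\sqrt{F(cq)}+2\varepsilon\big)^2 .$$

Since $F(Zq)=d(p,q)$, the second inequality implies

$$\inf_{q\in\mathcal Q}U(q,Z)\le\Delta-\gamma.\tag{8}$$

By the first inequality and Eq. (2), the supremum in Eq. (5) is at most $1/Z$. Taking $c=Z$ and using Eq. (8), it is at least $(1-\Delta)/Z$. If it is not positive, then $\Delta\ge1$ and all the claims are trivial. Otherwise we obtain the evidence bound, in the form

$$0\le w\le\Delta,\qquad w:=1-Z/\hat Z .\tag{9}$$

For the remaining bounds, write $v=1-c/\hat Z$ for a surrogate $g=cq$. Call the pair $(g,u)$ *admissible* if

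$$0\le v\le u\qquad\text{and}\qquad F(g)\le u .$$

Every $\lambda$-fit is admissible with $u=U(q,c)$, because Eq. (5) gives $1-u\le c/\hat Z$. Convex combinations of admissible pairs are admissible, because $c=\int g$ is linear in $g$ and $F$ is convex.

Every admissible pair satisfies

$$d(p,q)\le\max\{F(g),G(g)\}\le\max\{u,\;u+w-v\}.\tag{10}$$

Indeed, if $v\ge w$ then $c\le Z$, and Eq. (2) gives $G\le F\le u$. If $v<w$, the same equation gives

$$G\le1-\frac{1-w}{1-v}(1-u)=u+(w-v)\frac{1-u}{1-v}\le u+w-v .$$

Finally, $c=Z$ is allowed in Eq. (6), since $Z\le\hat Z$. Comparing with this choice and using Eq. (8), we find that every $\lambda$-fit obeys

$$u-\lambda v\le\Delta-\lambda w.\tag{11}$$

### 4.2 One flow

Let $0<\lambda<1$. From $v\le u$, $w\ge0$ and Eq. (11),

$$(1-\lambda)u\le u-\lambda v\le\Delta .$$

From Eq. (11), $v\ge0$ and $w\le\Delta$,

$$u+w-v\le\Delta+(1-\lambda)(w-v)\le(2-\lambda)\Delta .$$

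The right-hand side of Eq. (10) is therefore at most $\max\{(1-\lambda)^{-1},\,2-\lambda\}\,\Delta$. At $\lambda=2-\varphi$ both entries equal $\varphi$. This proves the bound for one flow.

### 4.3 Two flows

Let $v_j=1-c_j/\hat Z$. For $\lambda=0$ and $\lambda=\frac34$, Eq. (11) reads

$$u_0\le\Delta,\qquad \tfrac43u_1-v_1+w\le\tfrac43\Delta.\tag{12}$$

Eq. (7) gives $\theta\in(0,1]$. Hence $g_{\rm two}$ is admissible, with $u=(1-\theta)u_0+\theta u_1$ and $v=(1-\theta)v_0+\theta v_1$. By Eqs. (10) and (12), it suffices to show that

$$u\le\tfrac43u_0\qquad\text{and}\qquad u-v\le\tfrac43u_1-v_1 .$$

If $3u_1\le4u_0$, then $(u,v)=(u_1,v_1)$ and both inequalities are immediate.

Otherwise $u=\frac43u_0$, which is the first inequality, and $1-\theta=(3u_1-4u_0)/\big(3(u_1-u_0)\big)$. Using $v_1-v_0\le u_1$, we get

$$
\begin{aligned}
\big(\tfrac43u_1-v_1\big)-(u-v)&=\tfrac43(u_1-u_0)-(1-\theta)(v_1-v_0)\\
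&\ge\frac{4(u_1-u_0)^2-(3u_1-4u_0)\,u_1}{3(u_1-u_0)}\\
&=\frac{(u_1-2u_0)^2}{3(u_1-u_0)}\;\ge\;0 .
\end{aligned}
$$

This completes the proof of Theorem 4. ∎

### 4.4 Optimality

A *learner* is any rule, possibly randomized, that maps the labelled sample to a density. The next two results are proved in Appendix A.

**Theorem 5.** *(a) Let $1\le\alpha<\varphi$. There are a pool of two densities and a number $\eta>0$ with the following property. For every $n$ and every learner whose output $\hat q$ belongs to the pool, there is an $f$ for which*

$$d(p,\hat q)>\alpha\,\mathrm{OPT}+\eta$$

*with probability at least $1/3$.*

*(b) For $1\le\alpha<4/3$, the same holds for learners that may output any density.*

The factors $\varphi$ and $4/3$ are thus exactly the price of not knowing the evidence. As with the unsupervised lower bounds [13, 14], the hard targets have structure too fine for the sample to resolve.

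**Proposition 6.** *Let $1\le k\le n$.*

*(a) There is a pool of $2^k$ densities such that every learner has expected error at least $k/(16n)$ for some target in the pool.*

*(b) There is a pool of $2^k$ densities such that every learner that ignores the labels has expected error at least $\frac1{16}\sqrt{k/n}$ for some target in the pool.*

On both pools, Theorem 4 gives an error of order $(k+\log(n/\delta))/n$. This matches (a) when $k\ge\log(n/\delta)$, and is then of the order of the square of the bound in (b).

The separation also holds for the affine architecture of Ref. [1], which contains all unit Gaussians. Two of these with means $n^{-1/2}$ apart are at distance of order $n^{-1/2}$. By Pinsker's inequality, the laws of their unlabelled samples are at distance at most $1/2$. No unsupervised training can therefore beat order $n^{-1/2}$ on this architecture, whereas Theorem 4 gives order $V\log n/n$ for every target in it.

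### 4.5 Comparison with logarithmic losses

Let $r=\log(f/q)$. Up to a constant, the loss of Ref. [1] is the sample mean $\bar r$. The hybrid losses of Refs. [8, 9] add a dispersion term, the sample mean of $|r-\bar r|^s$ for some $s\ge1$. No nonzero, nonnegative weighting of these two terms has a finite factor $\alpha$.

To see this, let $f=1$ on $[0,1]$ and fix $0<\tau<1/4$. Consider a pool of two densities on $[0,1]$:

- $q_a$ equals $e^{-M}$ on $[0,\tau]$ and is constant elsewhere, so $d(p,q_a)\le\tau$;
- $q_b$ equals $1/2$ and $3/2$ on the two halves of the interval, so $d(p,q_b)=1/4$.

As $n\to\infty$, the two terms for $q_a$ converge to limits of at least $\tau M-\log(4/3)$ and $\tau[(1-\tau)M]^s$. For large $M$, both exceed the corresponding limits for $q_b$. The loss then selects $q_b$ with probability tending to one. Its error is $1/4$, although $\mathrm{OPT}\le\tau$ is arbitrarily small.

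### 4.6 Computation for a pool of flows

For a pool, Eqs. (5) and (6) can be solved exactly, with $\gamma=0$. For each $q$, sort the finite ratios $f(x_i)/q(x_i)$. Between consecutive ratios $\hat F(cq)$ is affine in $c$, and beyond the last one it is constant. On each piece, $U=\hat F+2\varepsilon\sqrt{\hat F}+\varepsilon^2$ is therefore concave and $(1-U)/c$ is quasi-convex.

It follows that a positive supremum in Eq. (5) is attained at one of the ratios. Likewise, the minimum in Eq. (6) is attained at a ratio or at $c=\hat Z$. The endpoint $c\to0$ is excluded because there $U\to(1+\varepsilon)^2>1$, while the maximizer of Eq. (5) has loss $U+\lambda(1-U)\le1$. With cumulative sums, the total cost is $Nn$ flow evaluations and $O(Nn\log n)$ elementary operations.

To illustrate the size of the bounds, take $N=100$, $\delta=0.05$ and $n=5\cdot10^5$ independent points, the size of the flavor test set of Ref. [1]. Eq. (1) gives $\varepsilon\approx0.0137$. For $\mathrm{OPT}=0$, the two-flow bound is about $10^{-3}$. For $\mathrm{OPT}=0.05$ it is about $0.084$, statistical error included. In the latter case the unsupervised guarantees are $0.15$ for one flow and $0.10$ for an arbitrary density, before any statistical error is added.

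## 5 Conclusion

The DNNLikelihood learns from Likelihood values and the NFLikelihood from sample positions. We have shown how to combine the two optimally for Bayesian use. The resulting surrogate is within a factor $\varphi$ of the best available flow, or $4/3$ if two flows are mixed, up to an explicit statistical term. No method using the same data can guarantee smaller factors. The construction also bounds the evidence, and its accuracy can be certified with a number of Likelihood calls that does not depend on the dimension.

We have not run numerical experiments, so the gain on the three examples of Ref. [1] remains to be measured. For a whole architecture, the theorem concerns global optimization, and the VC value of $\varepsilon$ may be too large to be useful for big networks. The pool version has neither limitation and can be applied to an existing hyperparameter scan. A natural next step is a comparable guarantee for profile Likelihoods, which we expect to require labelled points outside the bulk of the posterior.

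## A Details of the lower bounds

### A.1 Proof of Theorem 5

We use a collision argument, as in Refs. [13, 14], arranged so that the labels carry no information.

Let $B=[0,1)$ and $T=[1,1+b)$, with $0<b\le1$. Fix $\rho\in(0,1)$ and set $a=\rho b/(1+\rho b)$. Divide each of $B$ and $T$ into $K$ equal cells. Regard each cell as a circle, and choose in it a uniformly rotated arc, independently for different cells. Let $A$ be the union of the arcs, and let $f=\mathbf 1_A$. We consider two scenarios.

| Scenario | Fraction covered in $B$ | Fraction covered in $T$ | $Z$ | Value of $p$ on $A$ |
|---|---|---|---|---|
| I | $1$ | $\rho$ | $1/(1-a)$ | $1-a$ |
| II | $1-a$ | $(1-a)\rho$ | $1$ | $1$ |

In both scenarios, each cell of $B$ has probability $(1-a)/K$, each cell of $T$ has probability $a/K$, and all labels equal 1. With probability at least $1-n^2/(2K)$, the samples fall in distinct cells. In that case, after averaging over the arcs, they are independent and uniform within their cells. Any event $E$ determined by the learner's output therefore satisfies

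$$\mathbb P_{\rm I}(E)+\mathbb P_{\rm II}(E^c)\ge1-\frac{n^2}{2K}.\tag{13}$$

These probabilities include the average over $A$. A lower bound on an averaged failure probability also holds for at least one fixed $A$.

**Part (a).** Take $\rho=1/\varphi$. The pool consists of the uniform density $q_B$ on $B$ and the uniform density $q'$ on $B\cup T$. For every $A$, we have $d(p,q_B)=a$ in both scenarios, and

$$d_{\rm I}(p,q')=\frac{(1-\rho)b}{1+b},\qquad d_{\rm II}(p,q')=\frac b{1+b}.$$

As $b\to0$,

$$\frac{a}{d_{\rm I}(p,q')}\to\frac\rho{1-\rho}=\varphi,\qquad\frac{d_{\rm II}(p,q')}a\to\frac1\rho=\varphi .$$

Fix $b$ so that both ratios exceed $\alpha$. Then, for some $\eta>0$ independent of $n$ and $K$, the answer $q_B$ fails in scenario I and the answer $q'$ fails in scenario II. Apply Eq. (13) with $E=\{\hat q=q_B\}$ and $K\ge2n^2$. One of the two failure probabilities is at least $3/8$.

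**Part (b).** Take $\rho=1/2$, and let the pool consist of $q_B$ and $q''=(1-a)(\mathbf 1_B+\frac12\mathbf 1_T)$. In scenario I, $\mathrm{OPT}\le d(p,q'')=a/2$. In scenario II, $\mathrm{OPT}\le d(p,q_B)=a$.

Let $y=\int_T\hat q$ and $h=\min(\hat q,1)$. Since $p\le\mathbf 1_A$, we have $\min(p,\hat q)\le h\,\mathbf 1_A$.

Condition on the data and on the learner's randomness. The density of the data given $A$ depends only on the arcs in visited cells, so the other arcs remain independent and uniformly rotated. For an unvisited cell $C$, the variable $\int_{A\cap C}h$ lies in $[0,1/K]$. Its mean is $\int_Ch$ times the covered fraction. Any sum of these variables over distinct cells has variance at most $1/(2K)$. The visited cells contribute at most $n/K$ in total.

Set $\xi=K^{-1/4}+n/K$. By Chebyshev's inequality, with conditional probability at least $1-1/(2\sqrt K)$,

$$\int\min(p,\hat q)\le\begin{cases}(1-a)+y/2+\xi&\text{in scenario I},\\ (1-a)(1-y)+(1-a)\,y/2+\xi&\text{in scenario II}.\end{cases}$$

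In scenario I we have bounded the integral over $B$ by $\int_Bp=1-a$.

Let $E=\{y\le2a/3\}$. Outside the exceptional event,

$$d(p,\hat q)\ge\frac43\cdot\frac a2-\xi\quad\text{on $E$ in scenario I},$$

$$d(p,\hat q)\ge\frac{4-a}3\cdot a-\xi\quad\text{on $E^c$ in scenario II}.$$

Fix $b$ so small that $\kappa:=(4-a)/3-\alpha>0$, and set $\eta=\kappa a/4$. Once $\xi<\eta$, both right-hand sides exceed $\alpha\,\mathrm{OPT}+\eta$. By Eq. (13), the two failure probabilities sum to at least $1-n^2/(2K)-1/\sqrt K$. This exceeds $2/3$ for large $K$. ∎

### A.2 Proof of Proposition 6

We use Assouad's method [23]. Choose $k$ disjoint intervals of length $\ell$ in $[0,1]$, and let $0<s<1$. For $\sigma\in\{\pm1\}^k$, let $q_\sigma$ equal $1+s\sigma_j$ and $1-s\sigma_j$ on the two halves of interval $j$, and 1 on the rest of $[0,1]$. The target is $f=q_\sigma$.

Two sign vectors that differ only in position $j$ give densities at $L^1$ distance $2s\ell$ on interval $j$. Suppose that, for every such pair, the laws of the data are at total variation distance at most $1/2$. By the triangle inequality, the expected $L^1$ error on interval $j$, averaged over the pair, is then at least $s\ell/2$. Since $d$ is half the $L^1$ distance, summing over $j$ and averaging over $\sigma$ gives

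$$\max_\sigma\;\mathbb E\,d(q_\sigma,\hat q)\ge\frac{ks\ell}4 .$$

For (a), take $\ell=1/(2n)$ and $s=1/2$. The two labelled samples can be coupled to agree unless a point falls in interval $j$. This has probability at most $n\ell=1/2$, and the bound becomes $k/(16n)$.

For (b), take $\ell=1/k$ and $s=\frac14\sqrt{k/n}\le\frac14$. The relative entropy between the two unlabelled samples is

$$n\ell s\log\frac{1+s}{1-s}\le\frac83\,n\ell s^2=\frac16 .$$

By Pinsker's inequality their total variation distance is below $1/2$, and the bound becomes $\frac1{16}\sqrt{k/n}$. ∎
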